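# Calabi–Yau structures on matrix factorizations: formulas without denominators, classification, and an obstruction in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shklyarov lifted the Kapustin–Li trace to an explicit cyclic cocycle for functions with isolated critical points on open affine subsets of $\mathbb C^n$. We construct explicit Calabi–Yau structures over any field, on any Gorenstein variety with a volume form, for factorizations with any proper support. For isolated critical points we obtain a residue formula with integer coefficients and classify all Calabi–Yau structures. We also show that in every positive characteristic there is an isolated singularity whose category of matrix factorizations is Calabi–Yau but has no cyclic minimal $A_\infty$-model.

## 1. Introduction

Throughout, $k$ is a field and "dg" means differential $\mathbb Z/2$-graded. A *Calabi–Yau (CY) structure* on a proper dg category $\mathcal A$ is a homogeneous class $\Theta\in HC^*(\mathcal A)=HC_*(\mathcal A)^\vee$ for which the pairings $(b,a)\mapsto\Theta(ba)$ on cohomology are perfect. We call it *strict* if it is represented by a cyclically invariant Hochschild cocycle. Such cocycles are the "chain-level CY structures" of [S].

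### Previous results

For isolated critical points, the Kapustin–Li pairing [KL] is perfect [M, DM] and lifts to a CY structure [Se, DM]. Shklyarov [S, Theorem 2.4] gave an explicit strict cocycle for every volume form on an open affine subset of $\mathbb C^n$. His proof is analytic, and the component of length $l$ has denominator $(n+l-1)!$.

For non-isolated critical loci on smooth varieties in characteristic zero, duality is proved in [LP, DL]. Preygel [P] constructs smooth CY structures, which give proper ones by [GPS, Proposition 6.10] when the category is smooth and proper. For $\mathbb Z$-graded singularity categories, Gao [G] constructs weak CY structures, and Hanihara and Liu [HL] construct cyclic ones for isolated Gorenstein singularities over any field. These results do not extend Shklyarov's formula, and the last two do not treat the $\mathbb Z/2$-graded category.

In characteristic zero, a CY structure yields a cyclic minimal $A_\infty$-model by Kontsevich–Soibelman [KS, §10]. This is the motivation of [S]. Tu [T] constructs such a model for the stabilized residue field.

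### New results

Let $X$ be a separated Gorenstein $k$-scheme of finite type and pure dimension $n$, with dualizing sheaf $\omega$. Let $f\in\mathcal O(X)$, and let $Z\subset X$ be closed and proper over $k$. Write $\mathrm{MF}_Z(X,f)$ for the dg category of $\mathbb Z/2$-graded vector bundles with an odd operator $D$, $D^2=f$, that are locally contractible outside $Z$.

If $X$ is smooth and $Z\supset\{f=0,\ df=0\}$, every factorization satisfies this support condition. Indeed, locally $\partial_iD$ is a null-homotopy of $\partial_if$, and either component of $D$ is a null-homotopy of $f$.

**Theorem A.** *Let $\Omega\in\Gamma(X,\omega)$ vanish nowhere on $Z$.*

1. *In any characteristic, formula (3.3) defines a CY structure of parity $n$ on the Čech model of $\mathrm{MF}_Z(X,f)$.*
2. *In characteristic zero, formula (4.1) defines a strict CY structure on the Thom–Whitney model, with the same pairing.*
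3. *Suppose $X$ is smooth and affine, $n\geq1$, and $Z=V(g_1,\dots,g_n)$ is finite. Suppose each object has odd endomorphisms $\lambda_i$ with $[D,\lambda_i]=g_i$. Up to an overall sign, the structures in (1) and (2) are represented on chains $c$ of weight $w$ by*
$$
\Theta_\Omega(c)=(-1)^w\!\!\sum_{m_1+\dots+m_n=w}\!\!\operatorname{Res}\left[\frac{\operatorname{str}(L_nT_n^{m_n}\cdots L_1T_1^{m_1}c)\,\Omega}{g_1^{m_1+1},\dots,g_n^{m_n+1}}\right].\tag{1.1}
$$
*Here $L_i$ multiplies the first tensor factor by $\lambda_i$ on the left, and $T_i=d_1L_i+L_id_1$. The weight and $d_1$ are defined in §2.*

*In the setting of [S], the cocycle in (2) restricts to Shklyarov's cocycle, up to an overall sign.*

Thus (1.1), with $g_i=\partial_if$ and $\lambda_i=\partial_iD$, represents Shklyarov's class with no numerical denominators.

**Theorem B.** *Let $k$ be algebraically closed and $X\subset\mathbb A^n$ open and affine. Suppose the critical set $Z$ of $f$ is finite and lies in $f^{-1}(0)$. Let $S$ be the periodicity operator. Then $\sum u^j\Omega_j\mapsto\sum\Theta_{\Omega_j}S^j$ induces an isomorphism*
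$$
\mathcal B_f:=\frac{\Omega^n(X)[[u]]}{(df\wedge{}+u\,d_{\rm dR})\,\Omega^{n-1}(X)[[u]]}\ \xrightarrow{\ \sim\ }\ HC^*(\mathrm{MF}(X,f)).
$$
*The CY structures are exactly the classes for which $\Omega_0$ vanishes nowhere on $Z$. In characteristic zero, every CY structure is given by Shklyarov's formula for a single formal volume form along $Z$.*

Over $\mathbb C$, the relation between cyclic homology and the Brieskorn lattice $\mathcal B_f$ is known; see [S2]. The new statement is that the explicit cocycles realize the isomorphism, in every characteristic.

**Theorem C.** *Let $k$ be algebraically closed of characteristic $p>0$, and let $n\ge4$ be even. Let $f\in(x_1,\dots,x_n)^n$ be a polynomial, and let $X\subset\mathbb A^n$ be an affine neighbourhood of $0$ in which $0$ is its only critical point. Suppose that the coefficient $\mathfrak h$ of $(x_1\cdots x_n)^{p-1}$ in $f^{p-1}$ is nonzero.*

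*Then no CY structure on $\mathrm{MF}(X,f)$ is strict, and $\mathrm{MF}(X,f)$ has no cyclic minimal $A_\infty$-model, for any perfect pairing.*

For a form of degree $n$, the number $\mathfrak h$ is the Hasse invariant of the projective hypersurface. An example for every $p$ is
$$
f=x_1x_2x_3x_4+x_1^e+x_2^e+x_3^e+x_4^e,\qquad e\geq5,\quad p\nmid e.
$$
Here $\mathfrak h=1$. At a critical point, $\pi=x_1x_2x_3x_4$ satisfies $ex_i^e=-\pi$, hence $e^4\pi^e=\pi^4$. So the origin is an isolated critical point.

These categories are smooth and proper [D], and they are CY by Theorem A. **Hence the Kontsevich–Soibelman strictification theorem fails in every positive characteristic.** In particular, the hypothesis on the characteristic in Theorem A(2) cannot be removed. To my knowledge, this obstruction is new.

The constructions use homological perturbation, as [DM] does, together with the standard tensor trick and acyclic models. Section 4 is an algebraic and global form of Shklyarov's construction. The cycles in §7 are modelled on Steenrod's power operations.

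## 2. Conventions and duality

### The cyclic complex

We use the Koszul sign rule throughout. For a dg category, let $C_q$ be the span of cyclically composable tensors $(a_0,\dots,a_q)$. It carries the tensor differential $\delta$ and the parity operator $\varepsilon=(-1)^{\sum|a_i|}$.

Let $\rho$ move the last factor to the front, with the Koszul sign. For $i<q$, let $\mu_i$ compose $a_i$ and $a_{i+1}$, and put $\mu_q=\mu_0\rho$. Set
$$
b=\sum_{i=0}^q(-1)^i\mu_i,\qquad b'=\sum_{i=0}^{q-1}(-1)^i\mu_i,\qquad t=(-1)^q\rho,\qquad N=\sum_{i=0}^q t^i,
$$
with $b=b'=0$ on $C_0$.

The cyclic bicomplex [L, §2.1] has a copy of $\bigoplus_qC_q$ in each column $j\ge0$. Its differential $\partial$ is $b+N$ on even columns and $-b'+(1-t)$ on odd columns. Here $N$ and $1-t$ map to the preceding column, and $N$ is omitted in column $0$.

Let $CC$ be the direct sum of all columns, with differential
$$d=\delta+d_1,\qquad d_1=\partial\varepsilon .$$
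It computes $HC_*$ in every characteristic. The copy of $C_q$ in column $j$ has *weight* $j+q$, and its parity is shifted by the weight. The operator $d_1$ lowers weight by one. The chain map $S$ lowers the column index by two and kills columns $0$ and $1$.

Strict cocycles are precisely the cocycles vanishing outside column $0$. Our column $0$ is identified with the Hochschild complex of [S] by
$$
a_0[a_1|\dots|a_q]\longmapsto(-1)^{\sum i|a_i|}(a_0,\dots,a_q).\tag{2.1}
$$

### The Čech model

For affine $U\subset X$, let $\mathcal A(U)$ have the objects of $\mathrm{MF}_Z(X,f)$, the bundle maps over $U$ as morphisms, and differential $\delta=[D,-]$. Extend the supertrace by zero in positive weights to
$$\operatorname{str}:CC(\mathcal A(U))\to\mathcal O(U).$$
Then $\operatorname{str}d=0$.

Choose a finite ordered affine cover $(U_i)_{i\in I}$ of $X$ and a subset $J\subset I$ with $\bigcup_{j\in J}U_j=X\setminus Z$. For each object and each $j\in J$, choose an odd endomorphism $h_j$ over $U_j$ with $\delta h_j=1$. It exists because $U_j$ is affine and the endomorphism complex is acyclic there.

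Subsets $\sigma\subset I$ are regarded as simplices, with faces $\partial_i\sigma$ and intersections $U_\sigma$. Write $\check C_I,\check C_J$ for the ordered Čech complexes, with differential $\check\partial$. The Čech model is
$$\mathcal M_I(E,F)=\check C_I(\mathcal Hom(E,F)),$$
with cup product and total differential $Q$. Define $\mathcal M_J$ in the same way.

Cohomology with supports in $Z$ is computed by
$$
\check C_Z=\check C_I\oplus\check C_J[-1],\qquad (x,y)\mapsto(\check\partial x,\ x|_J-\check\partial y).
$$
Represent the Grothendieck trace $H^n_Z(X,\omega)\to k$ by a functional $\operatorname{Tr}$ on $\check C_Z(\omega)$ that is supported in degree $n$ and vanishes on coboundaries.

The Hom complexes of $\mathcal M_J$ are acyclic. So every cohomology class of $\mathcal M_I$ has a representative $a$ with $a|_J=0$.

**Lemma 1.** *The category $\mathcal M_I$ is proper. For such representatives, $(b,a)\mapsto\operatorname{Tr}(\Omega\operatorname{str}(ba),0)$ is a perfect pairing on cohomology.*

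*Proof.* Regard $\mathcal P=\mathcal Hom(E,F)$ as a 2-periodic complex. Its cohomology sheaves are coherent with proper support, so each hypercohomology group is finite-dimensional.

Choose a compactification of $X$. The set $Z$ remains closed in it, so Grothendieck duality for unbounded complexes [N] gives
$$R\operatorname{Hom}_X(\mathcal P,\omega[n])\cong R\Gamma_Z(X,\mathcal P)^\vee ,$$
by evaluation followed by $\operatorname{Tr}$. The terms of $\mathcal P$ are vector bundles and $\omega$ has finite injective dimension. Therefore $R\mathcal Hom(\mathcal P,\omega)=\mathcal Hom(\mathcal P,\omega)$, which the supertrace identifies with $\mathcal Hom(F,E)\otimes\omega$.

Finally, multiplication by $\Omega$ from $\mathcal Hom(F,E)$ to this complex is a quasi-isomorphism. It is an isomorphism near $Z$, and both sides are acyclic outside $Z$. ∎

## 3. The cocycle in arbitrary characteristic

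**Lemma 2.** *Let $P$ be an even multiplicative idempotent chain map on the Hom complexes of a dg category. It need not preserve identities. Let $s$ be an odd operator with $\delta s+s\delta=1-P$ and $sP=Ps=0$. On each copy of $C_q$ put*
$$P_*=P^{\otimes(q+1)},\qquad H=\sum_{i=0}^qP^{\otimes i}\otimes s\otimes1^{\otimes(q-i)},$$
*and define*
$$T=d_1H+Hd_1,\qquad K=H\sum_{m\ge0}(-T)^m .$$
*Then $dK+Kd=1-P_*$, $KP_*=0$ and $KS=SK$. In weight zero, $K=s$.*

*Proof.* The sum is finite on each chain because $T$ lowers weight. Telescoping gives $\delta H+H\delta=1-P_*$, so
$$dH+Hd=1-P_*+T.$$
The left side and $P_*$ commute with $d$, hence so does $T$. We have $HP_*=P_*H=0$, and $P_*$ commutes with $d_1$, so $TP_*=P_*T=0$. Thus
$$dK+Kd=(1-P_*+T)(1+T)^{-1}=1-P_*.$$
The other assertions follow from the definitions. ∎

If each object has an odd endomorphism $h$ whose differential is $1$, take $P=0$ and $s(a)=ha$. We obtain a contraction $K_h$ of the whole cyclic complex.

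### The term on $X$

Let $C^*(\sigma)$ be the ordered cochain algebra of a simplex with first vertex $v$. Put $P\phi=\phi(v)\cdot1$. For a nonempty face $\alpha$, put $(s\phi)(\alpha)=\phi(\{v\}\cup\alpha)$ if $v\notin\alpha$, and $(s\phi)(\alpha)=0$ otherwise. These operators satisfy the hypotheses of Lemma 2 on $C^*(\sigma)\otimes\mathcal A(U)$. Call the resulting homotopy $K_\sigma$.

Define $\tau_\sigma:CC(C^*(\sigma)\otimes\mathcal A(U))\to\mathcal O(U)$ as follows. For a vertex, $\tau_\sigma=\operatorname{str}$. Otherwise
$$
\tau_\sigma=\beta_\sigma K_\sigma,\qquad \beta_\sigma=\sum_i(-1)^i\tau_{\partial_i\sigma}\,r_i,\tag{3.1}
$$
where $r_i$ is restriction to the $i$-th face. Unwinding the recursion expresses $\tau_\sigma$ as a finite signed sum over complete flags of faces.

**Lemma 3.** *For $\dim\sigma>0$ we have $\tau_\sigma P_*=0$ and $\tau_\sigma d=\beta_\sigma$. In weight zero, $\tau_\sigma(a)=\operatorname{str}(a(\sigma))$.*

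*Proof.* The first identity follows from $K_\sigma P_*=0$.

For the second, use induction on $\dim\sigma$. We have $\beta_\sigma d=0$: for an edge this follows from $\operatorname{str}d=0$, and in higher dimension the codimension-two faces cancel in pairs. We also have $\beta_\sigma P_*=0$: for an edge the two terms cancel, and in higher dimension each term vanishes on constant cochains. Hence
$$\tau_\sigma d=\beta_\sigma(1-P_*-dK_\sigma)=\beta_\sigma.$$

In weight zero, induction gives $\tau_\sigma(a)=\sum_i(-1)^i\operatorname{str}((sa)(\partial_i\sigma))$. Only $i=0$ contributes, and it gives $\operatorname{str}(a(\sigma))$. ∎

Restriction is a dg functor $\mathcal M_I\to C^*(\sigma)\otimes\mathcal A(U_\sigma)$, and (3.1) commutes with shrinking $U$. By Lemma 3, the $\tau_\sigma$ therefore form a chain map
$$\tau:CC(\mathcal M_I)\to\check C_I(\mathcal O).$$
The same holds for $J$, compatibly with restriction.

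### The term on $X\setminus Z$

In $\mathcal M_J$, the Čech $0$-cochain $h=(h_j)$ satisfies $Qh=1+\check\partial h$, and $\check\partial h$ is nilpotent. So $\mathbf h=h(Qh)^{-1}$ is a finite sum with $Q\mathbf h=1$.

Put $\nu(c)=\tau K_{\mathbf h}(c|_J)$. Since $K_{\mathbf h}$ is a contraction,
$$
\check\partial\nu+\nu d=\tau|_J.\tag{3.2}
$$
This says that $(\tau,\nu):CC(\mathcal M_I)\to\check C_Z(\mathcal O)$ is a chain map. Consequently
$$
\Theta(c)=\operatorname{Tr}\big(\Omega\,\tau(c),\ \Omega\,\tau K_{\mathbf h}(c|_J)\big)\tag{3.3}
$$
is a cocycle of parity $n$. If $a|_J=0$, Lemma 3 gives $\Theta(ba)=\operatorname{Tr}(\Omega\operatorname{str}(ba),0)$. Lemma 1 now proves Theorem A(1). ∎

No integer was inverted. The chain map $(\tau,\nu)$ is defined by the same formulas over any commutative ground ring.

## 4. The strict cocycle in characteristic zero

Let $\Omega^*(\sigma)$ be the algebra of polynomial forms on $\sigma$, with barycentric coordinates $t_i$. In the Thom–Whitney model, a morphism is a family
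$$a_\sigma\in\Omega^*(\sigma)\otimes\operatorname{Hom}_{U_\sigma}(E,F)$$
compatible with restriction to faces. We again write $Q$ for the total differential.

We use the following standard facts [NA; FHT, §10]. This model is quasi-equivalent to the Čech model, and restriction from $I$ to $J$ is surjective. Integration over simplices is a quasi-isomorphism to the Čech complex, and it respects products on absolute and relative cohomology.

On simplices $\sigma\subset J$, put
$$h=\sum_{j\in\sigma}t_jh_j,\qquad \mathbf h=h(Qh)^{-1}=h\sum_{m\ge0}\Big(-\sum_jdt_j\,h_j\Big)^m.$$
Then $Q\mathbf h=1$. Let $\tau=\int\operatorname{str}$ in weight zero, and $\tau=0$ in other weights. On column $0$ define
$$
\nu(a_0,\dots,a_q)=(-1)^{\sum i|a_i|}\int\operatorname{str}(\mathbf ha_0\,\mathbf ha_1\cdots\mathbf ha_q),\qquad
\Theta=\operatorname{Tr}(\Omega\tau,\Omega\nu).\tag{4.1}
$$
The integral defining $\nu$ is taken over each simplex in $J$. Extend $\nu$ by zero to the other columns.

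*Proof of Theorem A(2).* Forms are graded commutative, so the form-valued supertrace kills supercommutators. Hence $\tau$ is a chain map.

Let $s(a)=\mathbf ha$, let $\mu$ compose all tensor factors, and put $c_q=\operatorname{str}\mu\,s^{\otimes(q+1)}$. On $C_q$ we then have $\nu=\int c_q\varepsilon^q$. Since $\rho s^{\otimes(q+1)}=(-1)^qs^{\otimes(q+1)}\rho$, we have $c_qt=c_q$.

Write $\delta$ for the tensor differential induced by $Q$. The identity $Qs+sQ=1$ gives
$$
Qc_q+(-1)^qc_q\delta=\sum_{i=0}^q(-1)^i\operatorname{str}\mu\,(s^{\otimes i}\otimes1\otimes s^{\otimes(q-i)}).
$$
For $q=0$ the right side is $\operatorname{str}$. For $q>0$, the term with index $i\ge1$ is $(-1)^ic_{q-1}\mu_{i-1}$. By the trace property, the term with $i=0$ is $(-1)^{q-1}c_{q-1}\mu_q$. The sum is therefore $-c_{q-1}b$.

Multiplying on the right by $\varepsilon^q$ yields
$$Q(c_q\varepsilon^q)+(c_q\varepsilon^q)\delta+(c_{q-1}\varepsilon^{q-1})b\varepsilon=0\qquad(q>0).$$
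Integration now gives (3.2). So $\Theta$ is a strict cocycle. On products $ba$ with $a|_J=0$ only $\tau$ contributes, and it gives the pairing of Lemma 1. ∎

## 5. The residue formula

Let $X$ be smooth and affine, and let $Z=V(g_1,\dots,g_n)$ be finite. Take $U_0=X$, $U_j=\{g_j\ne0\}$ and $J=\{1,\dots,n\}$. The category $\mathcal A=\mathcal A(X)$ embeds in both models as the constant cochains, and these embeddings are quasi-equivalences.

Let $\operatorname{Res}:\omega(U_J)\to k$ be the sum of the Grothendieck residues along $Z$. It kills exact forms and forms regular on some $U_{J\setminus\{j\}}$ [H, III.9]. Up to a conventional sign, we may take
$$\operatorname{Tr}(x,y)=\operatorname{Res}(y_J-x_I).$$
On constants, $\tau_I=0$. So both cocycles restrict to $\pm\operatorname{Res}(\Omega\nu_J)$ on $\mathcal A$.

To compare them, call a *system* a family of maps $y_\sigma:CC(\mathcal A(U))\to\mathcal O(U)$, for $\sigma\subset J$ and affine $U\subset U_\sigma$, commuting with restriction. We allow $\sigma=\varnothing$, and put $(\check\partial y)_\sigma=\sum(-1)^iy_{\partial_i\sigma}$. A *tower* is a system $\nu$ with
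$$\nu_\varnothing=-\operatorname{str},\qquad \nu d+\check\partial\nu=0 .$$
The constructions of §§3–4 are local. By (3.2), their restrictions to constants are towers.

There is a simpler tower. Put $K_j=K_{h_j}$ and, for $j_0<\dots<j_m$,
$$\nu_{j_0\dots j_m}=(-1)^m\operatorname{str}K_{j_m}\cdots K_{j_0}.$$
The tower equation follows by moving $d$ to the left with $K_jd=1-dK_j$.

**Lemma 4.** *The class of $\operatorname{Res}(\Omega\nu_J)$ in $HC^*(\mathcal A)$ is the same for all towers.*

*Proof.* Let $e$ be the difference of two towers. We construct a system $y$ with $y_\varnothing=0$ and $yd=e+\check\partial y$.

Suppose this equation holds on all proper faces of $\sigma$. Then
$$(e+\check\partial y)_\sigma\, d=\big(-\check\partial e+\check\partial(e+\check\partial y)\big)_\sigma=0.$$
So $y_\sigma=(e+\check\partial y)_\sigma K_{\min\sigma}$ satisfies it on $\sigma$.

On chains of $\mathcal A$, each term of $(\check\partial y)_J$ is regular on some $U_{J\setminus\{j\}}$. Hence $\operatorname{Res}(\Omega e_J)=\operatorname{Res}(\Omega y_J)\,d$. ∎

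Let
$$\mathsf H=\mathcal O(U_J)\Big/\sum_j\mathcal O(U_{J\setminus\{j\}})=H^n_Z(X,\mathcal O).$$
For any top form $\Omega$, define
$$
\Gamma(c)=[\operatorname{str}K_n\cdots K_1c]\in\mathsf H,\qquad \Theta_\Omega(c)=\operatorname{Res}(\Gamma(c)\,\Omega).\tag{5.1}
$$
By Lemma 4, $\Theta_\Omega$ represents both earlier structures up to sign, and its class is independent of the $h_j$.

Now let $h_j=\lambda_j/g_j$. All operators in (5.1) descend to tensor products over $\mathcal O(U_J)$. There
$$K_j=\sum_m(-1)^mg_j^{-m-1}L_jT_j^m.$$
Each $T_j$ lowers weight by one, and $\operatorname{str}$ sees only weight zero. This gives (1.1).

It remains to compare with [S]. Take $h_j=\partial_jD/\partial_jf$. By (2.1) and the trace property, (4.1) gives
$$\nu_J(\Phi_l[\Phi_{l-1}|\dots|\Phi_1])=(-1)^n\int_{\Delta^{n-1}}\operatorname{str}(\Phi_l\mathbf h\cdots\Phi_1\mathbf h).$$
Take the term of form degree $k_m$ in the factor $\mathbf h$ following $\Phi_m$, so that $\sum k_m=n-1$. Moving all forms to the left produces a sign depending only on $n$, times $(-1)^{\sum k_m\epsilon_m}$, where $\epsilon_m=\sum_{j\ge m}(|\Phi_j|+1)$. Ordering the forms produces the sign of a permutation of $\{1,\dots,n\}\setminus\{i\}$, for some $i$. The remaining integral is
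$$
\int_{\Delta^{n-1}}t_1^{r_1}\cdots t_n^{r_n}\,dt_1\cdots\widehat{dt_i}\cdots dt_n=(-1)^{i-1}\frac{r_1!\cdots r_n!}{(n+l-1)!},\qquad\sum r_j=l.
$$
The corresponding denominator is $(\partial_if)^{r_i}\prod_{j\ne i}(\partial_jf)^{r_j+1}$, and terms with $r_i=0$ have zero residue. Up to an overall sign, these are exactly the terms of [S, Theorem 2.4]. This completes the proof of Theorem A. ∎

## 6. Classification

We keep the notation of §5, with $\Theta_\Omega$ defined by (5.1). In Theorem B, any $g_1,\dots,g_n$ with zero set $Z$ may be used.

**Lemma 5.** *For every vector field $\xi$ and every cycle $c\in CC(\mathcal A)$,*
$$\xi(f)\,\Gamma(c)=\xi\big(\Gamma(Sc)\big).\tag{6.1}$$
*If $X\subset\mathbb A^n$ is open, then $\Theta_{df\wedge\eta}+\Theta_{d_{\rm dR}\eta}S$ is a coboundary for every $(n-1)$-form $\eta$.*

*Proof.* Choose an even connection on each object and write $a'=[\nabla_\xi,a]$. This is a derivation, and $\operatorname{str}(a')=\xi(\operatorname{str}a)$. For $\lambda=D'$ we have
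$$\delta\lambda=\xi(f),\qquad(\delta a)'-\delta(a')=[\lambda,a].$$
Write the column index as a subscript. Define
$$
\psi((a)_0)=\operatorname{str}(\lambda a),\qquad\psi((a_0,a_1)_0)=-\operatorname{str}(a_0a_1'),\qquad\psi((a)_1)=-\operatorname{str}(a'),
$$
and let $\psi$ vanish in weights at least two. This is the first-order part of the usual Chern character; compare [Se]. We claim that
$$\psi d=\xi(f)\operatorname{str}-\xi\operatorname{str}S.\tag{6.2}$$
Both sides vanish in weights above two. There are six remaining cases.

* On $(a)_0$, the left side is $\operatorname{str}(\lambda\,\delta a)=\xi(f)\operatorname{str}a$.
* On $(a)_1$, it is $-\xi(\operatorname{str}\delta a)=0$.
* On $(a_0,a_1)_0$, we may assume $|a_0|+|a_1|$ is odd. The $\delta$-term is $-(-1)^{|a_0|}\operatorname{str}(a_0[\lambda,a_1])=\operatorname{str}(\lambda[a_0,a_1])$. The $d_1$-term is its negative.
* On $(a_0,a_1,a_2)_0$, it is $\pm\operatorname{str}\big(a_0a_1a_2'-a_0(a_1a_2)'+a_0a_1'a_2\big)=0$.
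* On $(a_0,a_1)_1$, it is $\pm\operatorname{str}\big((a_0a_1)'-a_0a_1'-a_0'a_1\big)=0$.
* On $(a)_2$, it is $-\xi(\operatorname{str}a)$.

This proves (6.2).

Put $\mathbf K=K_n\cdots K_1$. It commutes with $S$. The operator $d\mathbf K-(-1)^n\mathbf Kd$ is a signed sum of products each omitting one $K_j$, and these contribute zero in $\mathsf H$. So for every chain $c$,
$$\xi(f)\Gamma(c)-\xi(\Gamma(Sc))=(-1)^n[\psi\mathbf Kdc].$$
This gives (6.1).

For the last assertion write $\eta=\iota_\xi dx$, where $dx=dx_1\wedge\dots\wedge dx_n$. Multiply the displayed identity by $dx$ and take residues. We have $\xi(f)\,dx=df\wedge\eta$. Since residues kill exact forms, $-\operatorname{Res}(\xi(\gamma)\,dx)=\operatorname{Res}(\gamma\,d_{\rm dR}\eta)$ for all $\gamma\in\mathsf H$. ∎

We use the following results of Dyckerhoff [D, §§4–6, under condition (B) of §3.2], which hold in any characteristic. Suppose $X$ is smooth and affine, and $f$ has a single critical point, which is $k$-rational with critical value zero. Then the Koszul factorization of that point generates $\mathrm{MF}(X,f)$ up to summands, and the action of $\mathcal O(X)$ identifies the Jacobian algebra with $HH^*(\mathrm{MF}(X,f))$.

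The description of $HH^*$ extends to the setting of Theorem B. Restrict to affine neighbourhoods each containing one critical point. The functor to the product of their categories is quasi-fully faithful, because Hom cohomology is the sum of its stalks. Its image contains the Koszul generators, so it is a Morita equivalence. These generators have trivial underlying bundles, so the argument applies equally to the category used in [S].

*Proof of Theorem B.* Lemma 5, applied to each power of $u$, shows that the map $\mathcal B_f\to HC^*(\mathcal A)$ is well defined.

By Theorem A, the restriction of $\Theta_{dx}$ to column $0$ identifies the diagonal bimodule with a shift of its linear dual. It therefore gives an isomorphism $HH^*(\mathcal A)\cong HH_*(\mathcal A)^\vee$, sending $\phi\in\mathcal O(X)$ to $\Theta_{\phi\,dx}$. Hence $\Omega\mapsto\Theta_\Omega$ induces
$$\Omega^n(X)/df\wedge\Omega^{n-1}(X)\ \cong\ HH_*(\mathcal A)^\vee.\tag{6.3}$$

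Let $u$ act on $V=CC(\mathcal A)^\vee$ by precomposition with $S$. Since $S$ is surjective and locally nilpotent, $V$ is $u$-adically complete and has no $u$-torsion. Moreover $V/uV=(\ker S)^\vee$ has cohomology $HH_*(\mathcal A)^\vee$, because column $1$ is acyclic.

Lift a basis of the left side of (6.3) to top forms, say $m$ of them. Their cocycles define a chain map $k[[u]]^m\to V$. It is a quasi-isomorphism modulo $u$, hence modulo every power of $u$, hence a quasi-isomorphism. On cohomology it factors as
$$k[[u]]^m\to\mathcal B_f\to HC^*(\mathcal A).$$
The first map is surjective by successive approximation in $u$. So both maps are isomorphisms.

The pairing of a class depends only on $\Omega_0$. By Theorem A it is perfect if $\Omega_0$ vanishes nowhere on $Z$. Suppose instead that $\Omega_0=\phi\,dx$ with $\phi(z)=0$ for some $z\in Z$. Then $\phi$ acts null-homotopically on the Koszul factorization at $z$, so the pairing on its endomorphisms is zero. This object is nonzero, since its differential can be chosen with entries in the maximal ideal of $z$. The class is therefore degenerate.

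Finally, suppose $\operatorname{char}k=0$. Residues against $\mathsf H$ make sense for forms on the formal neighbourhood of $Z$, and Lemmas 4 and 5 hold for these forms with the same proofs. At each $z\in Z$, integration in $x_1$ from $x_1(z)$ gives an operator $G$ from formal $n$-forms to formal $(n-1)$-forms with $d_{\rm dR}G=1$. The operator $W=df\wedge G$ raises the order of vanishing. So $\widehat\Omega=\sum_j(-W)^j\Omega_j$ converges, and
$$
\sum_ju^j\Omega_j-\widehat\Omega=(df\wedge{}+u\,d_{\rm dR})\sum_{0\le i<j}u^i\,G(-W)^{j-1-i}\Omega_j .
$$
The given class is thus that of $\Theta_{\widehat\Omega}$, and $\widehat\Omega$ has the same values on $Z$ as $\Omega_0$. By §5 it is represented by Shklyarov's formula for $\pm\widehat\Omega$. ∎

## 7. The obstruction in characteristic $p$

We prove Theorem C by constructing a cycle that has no component in column $0$, and on which every CY structure is nonzero.

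Use $g_i=x_i$. Then $\mathsf H$ has basis $x_1^{-\alpha_1}\cdots x_n^{-\alpha_n}$ with all $\alpha_i\ge1$. Put
$$\pi=x_1\cdots x_n,\qquad M=\frac{n(p-1)}2 .$$

### Step 1. Universal cycles

Let $A=z\mathbb F_p[z]$ be the nonunital algebra on an even generator $z$, with zero differential. We claim that there are cycles $\Pi_j\in CC(A)$, of weight $2j$ and total degree $p$ in $z$, with
$$\Pi_0=z^p,\qquad S\Pi_j=\Pi_{j-1}.$$

The subcomplex $\ker S$ computes the reduced Hochschild homology of $\mathbb F_p[z]$ [L, §1.4]. In degree $p$, this homology has basis $z^p$ in weight $0$ and $z^{p-1}dz$ in weight $1$.

Given $\Pi_{j-1}$, lift it through $S$. The boundary of the lift is a cycle of weight $2j-1$ in $\ker S$. For $j\geq2$, it bounds in $\ker S$ because there is no homology in that weight. For $j=1$, its class is given by Connes' operator and equals $\pm d_{\rm dR}(z^p)=0$. In either case the lift can be corrected to a cycle, which proves the claim.

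A tensor of total degree $p$ has at most $p$ factors. Therefore
$$\Pi_j\text{ has no component in column }0\text{ when }2j+1>p.\tag{7.1}$$
For a closed even endomorphism $a$, substituting $z\mapsto a$ gives cycles $\Pi_j(a)$ with the same properties.

### Step 2. Evaluation on a Koszul factorization

Let $F=\sum_{i,l}F_{il}x_ix_l$, with arbitrary polynomials $F_{il}$. Let $\theta_i$ and $\theta_i^*$ be multiplication and contraction on $\Lambda(\theta_1,\dots,\theta_n)$. Then
$$D=\sum_ix_i\theta_i^*+\sum_{i,l}F_{il}x_l\theta_i$$
is a factorization of $F$ with $\delta\theta_i=x_i$. We take $\lambda_i=\theta_i$.

The elements $\zeta_i=\theta_i^*-\sum_lF_{il}\theta_l$ are closed. Since $n$ is even, $a=\zeta_1\cdots\zeta_n$ is closed and even. Put $\gamma_j=\Gamma(\Pi_j(a))\in\mathsf H$. By (6.1),
$$(\partial_iF)\,\gamma_j=\partial_i\gamma_{j-1}\qquad(j\ge1).\tag{7.2}$$

By the expansion leading to (1.1), $\gamma_j$ is a linear combination of terms
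$$\frac{\operatorname{str}(Y)}{x_1^{m_1+1}\cdots x_n^{m_n+1}},\qquad\sum m_i=2j,$$
with coefficients in $\mathbb F_p$ independent of $F$. Here $Y$ is a product, in some order, of $p$ copies of $a$ and $m_i+1$ copies of each $\theta_i$.

Expand the copies of $a$. A term containing $r$ factors $F_{il}$ changes exterior degree by $2j+n-np+2r$. Its supertrace vanishes unless this number is zero, that is, unless $r=M-j$. This has two consequences.

**(a)** We have $\gamma_M=\kappa\,\pi^{-p}$ for a constant $\kappa\in\mathbb F_p$ independent of $F$. Indeed, here $r=0$. A nonzero supertrace then requires equally many copies of $\theta_i$ and $\theta_i^*$ for each $i$, so $m_i+1=p$.

**(b)** If all $F_{il}\in(x_1,\dots,x_n)^{n-2}$, every monomial of $\gamma_{M-r}$ has degree at least
$$r(n-2)-\big(2(M-r)+n\big)=n(r-p).$$

The same count of exterior degrees gives
$$\Gamma(a)=\operatorname{str}(\theta_n\cdots\theta_1a)\,\pi^{-1}=\pm\pi^{-1}.$$

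### Step 3. The constant $\kappa$ is $\pm1$

By (a), we may compute $\kappa$ for $F=y_1+\dots+y_{n/2}$, where $y_i=x_{2i-1}x_{2i}$. Take $F_{2i-1,2i}=1$ and all other $F_{il}=0$. Then
$$\zeta_{2i-1}=\theta^*_{2i-1}-\theta_{2i},\qquad \zeta_{2i}=\theta^*_{2i}.$$
The elements $-\zeta_{2i-1}\zeta_{2i}$ are commuting idempotents. Hence $a^p=\pm a$ and $\gamma_0=\pm\pi^{-1}$.

Let $y^m=\prod y_i^{m_i}$, and suppose $m_i>0$. Multiply (7.2) for the variable $x_{2i-1}$ by $y^m/x_{2i}$ and integrate by parts. This gives
$$\operatorname{Res}(y^m\gamma_j\,dx)=-m_i\operatorname{Res}\big((y^m/y_i)\,\gamma_{j-1}\,dx\big).$$
Apply this identity $M$ times, starting with all $m_i=p-1$. By Wilson's theorem,
$$\kappa=\operatorname{Res}(\pi^{p-1}\gamma_M\,dx)=\pm\big((p-1)!\big)^{n/2}\operatorname{Res}(\gamma_0\,dx)=\pm1 .$$

### Step 4. The Hasse coefficient

Now take $F=f$, choosing all $F_{il}\in(x_1,\dots,x_n)^{n-2}$. We claim that
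$$\gamma_{M-r}=\kappa\,\frac{f^r}{r!}\,\pi^{-p}\qquad(0\le r\le p-1).\tag{7.3}$$
The case $r=0$ is (a). Suppose $r\geq1$ and the claim holds for $r-1$. By (7.2) and $\partial_i\pi^{-p}=0$, the difference of the two sides of (7.3) is killed by every $\partial_i$.

An element of $\mathsf H$ killed by every $\partial_i$ involves only monomials whose exponents are all negative multiples of $p$. These have degree at most $-np$. On the other hand, by (b) and $f\in(x_1,\dots,x_n)^n$, both sides of (7.3) involve only degrees at least $n(r-p)>-np$. So the difference is zero, proving (7.3).

Put
$$j_0=M-(p-1)=\frac{(n-2)(p-1)}2 .$$
Every monomial of $f^{p-1}$ has degree at least $n(p-1)$. The only such monomial that does not annihilate $\pi^{-p}$ is $\pi^{p-1}$. Hence
$$\gamma_{j_0}=\pm\mathfrak h\,\pi^{-1}.$$
For $j<j_0$, statement (b) gives $\gamma_j=0$, since all monomials of $\mathsf H$ have negative degree.

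By Theorem B, any CY structure has the form $\Theta=\sum_i\Theta_{\phi_i\,dx}S^i$ with $\phi_0(0)\ne0$. Therefore
$$
\Theta(\Pi_{j_0}(a))=\sum_{i=0}^{j_0}\operatorname{Res}(\phi_i\gamma_{j_0-i}\,dx)=\pm\mathfrak h\,\phi_0(0)\ne0 .
$$
Since $n\ge4$, we have $2j_0+1\ge2p-1>p$. By (7.1), every strict cocycle vanishes on $\Pi_{j_0}(a)$. So no CY structure is strict.

### Step 5. Cyclic minimal models

The following lemma finishes the proof of Theorem C. It does not assume that the model has strict units.

**Lemma 6.** *Over any field, a proper dg category $\mathcal A$ with a cyclic minimal $A_\infty$-model has a strict CY structure.*

*Proof.* Let $\Phi:\mathcal A\to\mathcal H$ be an $A_\infty$-quasi-equivalence to the model. We work with cyclically composable words in shifted morphisms, using (2.1). Write $\mathsf b'$ for the full bar differential and $\mathsf b$ for the full Hochschild differential. On $\mathcal A$ these are $\delta+b'\varepsilon$ and $\delta+b\varepsilon$, and $N\mathsf b=\mathsf b'N$.

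Regard the pairing of $\mathcal H$ as a functional $\beta$ supported on words of length two. It is graded antisymmetric in the shifted degrees, and cyclicity of the operations says that $\beta\mathsf b'=0$.

Let $\beta_\Phi$ be its pullback under the map of bar complexes induced by $\Phi$. Then $\beta_\Phi\mathsf b'=0$. We also have $\beta_\Phi N=0$. Indeed, its value on a word is a sum over ordered pairs of distinct cuts of the cyclic word, and interchanging the two cuts gives opposite terms.

The bar complex of $\mathcal A$ is contractible, by prefixing an identity. So $\beta_\Phi=\varphi\,\mathsf b'$ for some homogeneous functional $\varphi$. Put $\Theta=\varphi N$. Then
$$\Theta(1-t)=0,\qquad\Theta\mathsf b=\varphi\,\mathsf b'N=\beta_\Phi N=0.$$
For closed morphisms $a_0,a_1$ we have $\Theta(a_0a_1)=\pm\beta(\Phi_1a_0,\Phi_1a_1)$, which is a perfect pairing on cohomology. Thus $\Theta$ is a strict CY structure. ∎
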